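\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}^3}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{A Short Proof of the Sharp Estimate for Global Coulomb Gauges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Y.~Wang proved that every $W^{1,2}$ connection $A$ on an $\mathrm{SU}(2)$-bundle over a compact $4$-manifold $M$ has a global Coulomb gauge whose $\mathcal L^{4,\infty}$ size is bounded in terms of $M$ and $\|F_A\|_{L^2}$. We give a short proof, which needs neither Uhlenbeck's gauge theorem nor a decomposition into annular and bubble regions. It rests on measuring the curvature in $L^{8/5}$: this norm controls a radial gauge, and it is large on only a bounded number of essentially different balls, all scales taken together. The proof also bounds the gauge in the Lorentz space $L^{4,\infty}$, and both bounds are linear in the Yang--Mills energy.
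\end{abstract}

\tableofcontents

\section{Introduction}

A basic task in gauge theory is to represent a connection by a form that is controlled by its curvature. On a four-dimensional ball where $\|F_A\|_{L^2}$ is small, Uhlenbeck \cite{U82} found a Coulomb gauge in which the connection form is bounded in $L^4$. Globally no such gauge can be expected, since the second Chern number is an obstruction; see \cite{PR14}. Wang \cite{W18} showed that for the group $\mathrm{SU}(2)$ there is nevertheless a global Coulomb gauge, controlled in the following slightly larger class.

\begin{definition}[\cite{W18}]
For a measurable function or form $f$ on a Riemannian $4$-manifold $M$, put
\[
s_f(x)=\sup\Big\{r:\ \sup_{y\in B_r(x)}\int_{B_r(y)}|f|^4\le1\Big\},\qquad
\|f\|_{\mathcal L^{4,\infty}(M)}=\|1/s_f\|_{L^{4,\infty}(M)}.
\]
Thus $\|f\|^4_{\mathcal L^{4,\infty}(M)}=\sup_{r>0}r^{-4}\vol\{s_f<r\}$.
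\end{definition}

Earlier, Petrache and Rivi\`ere \cite{PR14} had built global gauges controlled in the classical space $L^{4,\infty}$, without the Coulomb condition. They asked in their Open Problem 1.3 whether that condition can be added, and \cite{W18} leaves the question open. The purpose of this paper is to give a short proof of Wang's theorem. A few more lines then answer their question.

\subsection{Main results}
A global section of $P$ is allowed to be singular; ours is of class $W^{1,2}$. A form $a$ is \emph{weakly Coulomb} if $d^*a=0$ in the sense of distributions.

\begin{theorem}\label{main}
For each compact Riemannian $4$-manifold $M$ there is a constant $C(M)$ with the following property. If $A$ is a $W^{1,2}$ connection on a principal $\mathrm{SU}(2)$-bundle $P\to M$ and $\|F_A\|_{L^2(M)}\le\Lambda$, then $P$ has a global section $\sigma$ such that $\sigma^*A$ is weakly Coulomb and
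\[
\|\sigma^*A\|^4_{\mathcal L^{4,\infty}(M)}+\|\sigma^*A\|^4_{L^{4,\infty}(M)}\le C(M)(1+\Lambda^2).
\]
Moreover, $\sigma^*A$ is locally in $L^4$ away from at most $C(M)(1+\Lambda^2)$ points.
\end{theorem}

\begin{remark}
The bound for the first term, with an unspecified constant $C(M,\Lambda)$, is the main theorem of \cite{W18}. To our knowledge the bound for the second term and the explicit dependence on $\Lambda$ are new.
\end{remark}

\begin{remark}
We assume below that $\partial M=\emptyset$. This loses nothing. The proof uses only that $A\in L^4$ and $dA\in L^2$ in smooth local trivializations, and this persists when $A$ is pulled back to the double of $M$ by the folding map. So if $M$ has a boundary, one extends the metric smoothly to the double, applies the theorem there, and restricts $\sigma$.
\end{remark}

\subsection{Preliminaries and terminology}\label{prelim}
We identify $\mathrm{SU}(2)$ with the unit quaternions $\Sp\subset\HH=\R^4$, and its Lie algebra with $\operatorname{Im}\HH$. A \emph{gauge} is a $W^{1,2}$ section of $P$ over an open set. Two gauges $\tau,\sigma$ over the same set are related by $\sigma=\tau u$, where $u$ is a $W^{1,2}$ map into $\Sp$. If $\alpha=\tau^*A$, then
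\begin{equation}\label{change}
\sigma^*A=\bar u\alpha u+\bar u\,du,\qquad\text{so that}\qquad|\sigma^*A|=|du+\alpha u|.
\end{equation}
We write $F=|F_A|$, which does not depend on the gauge.

Fix $r_M\in(0,1)$ such that every ball of radius $4r_M$ carries normal coordinates in which the metric is within a factor $2$ of the Euclidean one. Unless stated otherwise, $C$ denotes constants that depend only on $M$.

A map $u\in W^{1,2}_{\rm loc}(\R^4,\Sp)$ is \emph{minimizing} if no compactly supported change lowers its Dirichlet energy. Put $\Theta_u(z,\rho)=\rho^{-2}\int_{B_\rho(z)}|du|^2$. We use the following classical facts about such maps \cite{SU82}, \cite[Chapters 2 and 3]{S96}.
\begin{enumerate}
\item[(H1)] $\Theta_u(z,\rho)$ is nondecreasing in $\rho$. If it is constant in $\rho$, then $u$ is homogeneous of degree $0$ about $z$. If $\Theta_u(z,0+)=0$, then $u$ is smooth near $z$.
\item[(H2)] A sequence of minimizing maps bounded in $W^{1,2}_{\rm loc}$ has a subsequence converging in $W^{1,2}_{\rm loc}$ to a minimizing map. The convergence is locally uniform on the set where the limit is smooth.
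\end{enumerate}
Like \cite{W18}, we also use the classification of tangent cones. For completeness, the Appendix contains a short proof.

\begin{theorem}[Nakajima \cite{N06}, Lin--Wang \cite{LW06}]\label{cone}
A nonconstant minimizing map $\R^4\to\Sp$ that is homogeneous of degree $0$ equals $Qz/|z|$ for some $Q\in O(4)$.
\end{theorem}

\subsection{Outline of the proof and techniques}
As in \cite{PR14} and \cite{W18}, we take for $\sigma$ a minimizer of $\int_M|\sigma^*A|^2$, and we put $a=\sigma^*A$. With $p=8/5$ throughout, we study the two scale invariant quantities
\[
\theta(x,r)=r^{-2}\int_{B_r(x)}|a|^2,\qquad
\phi(x,r)=\Big(r^{2p-4}\int_{B_r(x)}F^p\Big)^{1/p}\le C\|F\|_{L^2(B_r(x))}.
\]
The proof has three steps.
\begin{enumerate}
\item Where $\theta$ and $\phi$ are small at all scales below $r$, the form $a$ is bounded by $C/r$ plus an $L^4$ function (Section \ref{secreg}).
\item Where $\phi$ is small, $\sigma$ is close to a constant or to a single translate of $Qz/|z|$. Hence the set where $\theta\ge\epsilon$ can neither appear nor branch as the scale decreases (Section \ref{secbranch}).
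\item Because $p<2$, there are only $C\Lambda^2$ essentially different balls, of all sizes together, on which $\phi$ is not small. So at each scale $r$ the set where $\theta\ge\epsilon$ is covered by $C(1+\Lambda^2)$ balls of radius $Cr$ (Section \ref{seccount}).
\end{enumerate}
The gain over \cite{W18} comes from using $\phi$ in place of $\|F\|_{L^2}$. Curvature concentrated at a much smaller scale contributes little to $\phi$, so annular regions need no separate treatment. Nor do we need a monotonicity formula, a stability inequality or a degree for $\sigma$, and we work with the $W^{1,2}$ connection directly.

The tools have earlier sources. The idea of comparing $\sigma$ with harmonic maps and invoking Theorem \ref{cone} is Wang's. Radial gauges are averaged over their centres in \cite{TT04}, and the computation in Lemma \ref{radial} is the usual $L^2$ estimate for the X-ray transform. Lemmas \ref{proj} and \ref{cacc} follow Hardt, Kinderlehrer and Lin \cite{HL87,HKL88}. Section \ref{secreg} uses Hedberg's splitting \cite{H72}; for Coulomb gauges under Morrey smallness see \cite{MR03,TT04}. Lemma \ref{liouville} is the analogue of a theorem of Almgren and Lieb \cite{AL88}. The truncation in Lemma \ref{few} is familiar from eigenvalue bounds such as \cite{C77}, and counting exceptional scales is in the spirit of \cite{CN13}.

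\section{Preparation}

In this section we choose the gauge and show that, on each small ball, it is an almost minimizing map into $\Sp$ with an error measured by $\phi$.

\subsection{The Coulomb minimizer}
View $P$ as the unit sphere bundle of $P\times_{\Sp}\HH$. A generic smooth section of this rank four bundle has finitely many zeros, all nondegenerate. Dividing it by its length gives a global gauge, because $|z|^{-1}\in L^2_{\rm loc}(\R^4)$. By \eqref{change} in smooth local trivializations, the direct method yields a global gauge $\sigma$ that minimizes $\int_M|\sigma^*A|^2$. We fix one and write $a=\sigma^*A$.

For smooth $\xi:M\to\operatorname{Im}\HH$, comparison with $\sigma e^{t\xi}$ gives
\[
0=\int_M\langle a,d\xi+a\xi\rangle=\int_M\langle a,d\xi\rangle .
\]
Differentiating \eqref{change}, with $\tau$ smooth, gives $da+a\wedge a=\bar u(d\alpha+\alpha\wedge\alpha)u$ in the sense of distributions. Therefore $da\in L^1$ and
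\begin{equation}\label{system}
d^*a=0,\qquad|da|\le F+C|a|^2 .
\end{equation}

\subsection{Basic properties of the minimizer}
The first lemma replaces Uhlenbeck's theorem. It requires no smallness.

\begin{lemma}\label{radial}
Over every ball $B_r(x)$ with $r\le r_M$ there is a gauge $\tau$ such that
\[
\int_{B_r(x)}|\tau^*A|^2\le Cr^2\phi(x,r)^2 .
\]
\end{lemma}

\begin{proof}
After taking normal coordinates and dilating, we may work on the Euclidean unit ball $B$ with a trivial bundle. Suppose first that $A$ is smooth. For $y\in B$, let $\tau_y$ be the gauge obtained by parallel transport along the segments issuing from $y$. The standard formula for a radial gauge,
\[
(\tau_y^*A)(z)=\int_0^1t\,\iota_{z-y}(\tau_y^*F_A)\big(y+t(z-y)\big)\,dt,
\]
gives $|\tau_y^*A|(z)\le C\int_0^1F(y+t(z-y))\,dt$. Square this and integrate over $y,z\in B$. For fixed $t\ne t'$ substitute $\xi=y+t(z-y)$ and $\xi'=y+t'(z-y)$. The Jacobian is $|t-t'|^4$, and $|\xi-\xi'|\le2|t-t'|$. Hence
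\begin{align*}
\int_B\int_B|\tau_y^*A|^2\,dz\,dy
&\le C\int_B\int_BF(\xi)F(\xi')\iint_{\substack{0\le t,t'\le1\\2|t-t'|\ge|\xi-\xi'|}}\frac{dt\,dt'}{|t-t'|^4}\,d\xi\,d\xi'\\
&\le C\int_B\int_B\frac{F(\xi)F(\xi')}{|\xi-\xi'|^3}\,d\xi\,d\xi'\le C\|F\|^2_{L^{8/5}(B)},
\end{align*}
by the Hardy--Littlewood--Sobolev inequality. So $\tau=\tau_y$ works for some $y$.

In general, mollify $A$ to get smooth $A_j\to A$ in $L^4(B)$ with $F_{A_j}\to F_A$ in $L^2(B)$. The corresponding gauges are maps $\tau_j:B\to\Sp$, bounded in $W^{1,2}$ by \eqref{change}. Along a subsequence $\tau_j\rightharpoonup\tau$ in $W^{1,2}$ and $d\tau_j+A_j\tau_j\rightharpoonup d\tau+A\tau$ in $L^2$, so the estimate passes to the limit.
\end{proof}

Given such a ball $B=B_r(x)$, write $\alpha=\tau^*A$ and $\sigma=\tau u$. We call $(u,\alpha)$ a \emph{radial representation} of $\sigma$ on $B$. By \eqref{change},
\begin{equation}\label{rep}
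\big||a|-|du|\big|\le|\alpha|,\qquad\int_B|\alpha|^2\le Cr^2\phi(x,r)^2 .
\end{equation}
Suppose that $v\in W^{1,2}(B,\Sp)$ equals $u$ outside a ball $U\Subset B$. Then $\tau v$, extended by $\sigma$, is a global gauge. Minimality of $\sigma$ and \eqref{change} give
\begin{equation}\label{almost}
\|du\|_{L^2(U)}\le\|dv\|_{L^2(U)}+2\|\alpha\|_{L^2(B)} .
\end{equation}
Competitors $v$ come from the following projection.

\begin{lemma}\label{proj}
Let $w\in W^{1,2}(B,\HH)$, and suppose that $|w|=1$ outside a measurable set $V$. Then there is $\tilde w\in W^{1,2}(B,\Sp)$ with $\tilde w=w$ outside $V$ and $\int_V|d\tilde w|^2\le C\int_V|dw|^2$.
\end{lemma}

\begin{proof}
For $|q|<1/2$, let $\pi_q(\xi)$ be the point where the ray from $q$ through $\xi$ meets $\Sp$. Then $\pi_q$ fixes $\Sp$ and $|d\pi_q(\xi)|\le C|\xi-q|^{-1}$. The integral $\int_{|q|<1/2}|\xi-q|^{-2}dq$ is bounded uniformly in $\xi$. By Fubini's theorem we can therefore choose $q$ with $w\ne q$ a.e.\ and
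\[
\int_V|dw|^2|w-q|^{-2}\le C\int_V|dw|^2 .
\]
Take $\tilde w=\pi_q(w)$. It is the limit as $t\to0$ of the maps $\min\{1,|w-q|/t\}\,\pi_q(w)$, whose gradients are bounded by $C|dw|/|w-q|\in L^2(B)$. So $\tilde w\in W^{1,2}$, and $d\tilde w$ obeys the same bound.
\end{proof}

\begin{lemma}\label{cacc}
Let $(u,\alpha)$ be a radial representation on $B_r(x)$. For $\rho\le r$ and $c\in\HH$,
\begin{equation}\label{caccineq}
\int_{B_{\rho/2}(x)}|du|^2\le C\rho^{-2}\int_{B_\rho(x)}|u-c|^2+C\int_{B_r(x)}|\alpha|^2 .
\end{equation}
Consequently, for all $x\in M$ and $r\le r_M$,
\begin{equation}\label{revholder}
r^{-4}\int_{B_{r/2}(x)}|a|^2\le C\Big(r^{-4}\int_{B_r(x)}|a|^p\Big)^{2/p}+Cr^{-2}\phi(x,r)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $e(t)=\int_{B_t(x)}|du|^2$, $X=\int_{B_\rho(x)}|u-c|^2$ and $Y=\int_{B_r(x)}|\alpha|^2$. For $t<t'<\rho$, take a cutoff $\eta$ supported in $B_{t'}(x)$, equal to $1$ on $B_t(x)$, with $|d\eta|\le2/(t'-t)$. Apply Lemma \ref{proj} to $w=\eta c+(1-\eta)u$ with $V=B_{t'}(x)$, and use $\tilde w$ in \eqref{almost}. This gives
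\[
e(t)\le C\big(e(t')-e(t)+(t'-t)^{-2}X+Y\big).
\]
Hence $e(t)\le\vartheta e(t')+(t'-t)^{-2}X+Y$, where $\vartheta=C/(C+1)<1$. Iterating along the radii $t_i=\rho(1-\lambda^i/2)$, with $\vartheta<\lambda^2<1$, proves \eqref{caccineq}.

Now let $\rho=r$ and let $c$ be the mean of $u$. As $p\ge4/3$, the Sobolev--Poincar\'e inequality gives $r^{-6}X\le C(r^{-4}\int_{B_r(x)}|du|^p)^{2/p}$. Together with \eqref{rep} and H\"older's inequality, this yields \eqref{revholder}.
\end{proof}

\section{The $\epsilon$-regularity theorem}\label{secreg}

Here we pass from smallness of $\theta$ and $\phi$ at all scales to an $L^4$ estimate.

\begin{theorem}\label{reg}
There are $\epsilon_0\in(0,1)$ and $C_1$, depending only on $M$, with the following property. Let $r\le r_M$, and suppose that $\theta(y,\rho)+\phi(y,\rho)\le\epsilon_0$ for all $y\in B_r(x)$ and $\rho\le r$. Then there is a function $g\ge0$ such that
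\[
|a|\le4r^{-1}+g\quad\text{a.e.\ on }B_{r/2}(x),\qquad\int_Mg^4\le C_1\int_{B_r(x)}F^2 .
\]
\end{theorem}

\begin{proof}
We begin with a linear estimate. Let $D=d+d^*$, and let $G$ be the Green operator of the Hodge Laplacian. A form $\omega$ is the sum of its harmonic part and $DGD\omega$, and the kernel of $DG$ is bounded by $C\dist^{-3}$. So if $\omega\in L^2$ and $D\omega\in L^1$, then
\[
|\omega(y)|\le C\|\omega\|_{L^1}+C\int_M|D\omega|\dist(y,\cdot)^{-3}\quad\text{for a.e.\ }y.
\]
Take $\omega=\chi a$, where $\chi$ is a cutoff supported in $B_t(y)$, equal to $1$ on $B_{t/4}(y)$, with $|d\chi|\le C/t$. These cutoffs can be drawn from one countable family. By \eqref{system}, for a.e.\ $y$ and all $t\le r_M$,
\begin{equation}\label{potential}
|a(y)|\le Ct^{-4}\int_{B_t(y)}|a|+C\,t\,m(t)+C\int_0^tm(\rho)\,d\rho,
\end{equation}
where $m(\rho)=\rho^{-4}\int_{B_\rho(y)}(F+|a|^2)$. Here we used the identity
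\[
\int_{B_t(y)}(F+|a|^2)\dist(y,\cdot)^{-3}=t\,m(t)+3\int_0^tm(\rho)\,d\rho .
\]

Next consider the maximal operator
\[
\Mx f(y)=\sup_{\rho\le r_M}\Big(\rho^{-4}\int_{B_\rho(y)}|f|^p\Big)^{1/p}.
\]
It is monotone and subadditive, and since $p<2$ it is bounded on $L^2$, $L^4$ and $L^\infty$. Put
\[
\zeta=\big(1-\dist(x,\cdot)/r\big)_+,\qquad f=\zeta|a|,\qquad b=\big(\Mx(F1_{B_r(x)})\big)^{1/2}.
\]
Then $f\in L^2$ and $\int_Mb^4\le C\int_{B_r(x)}F^2$.

Fix $y\in B_r(x)$ at which \eqref{potential} holds, and let $t=r\zeta(y)/4$. On $B_{2t}(y)$ we have $\zeta\ge\zeta(y)/2$. In particular $B_{2t}(y)\subset B_r(x)$, so $\rho^{-2}\phi(y,\rho)\le b(y)^2$ for $\rho\le2t$; also $\phi(y,\rho)\le1$. Using the hypothesis for the first bound below, and \eqref{revholder} on $B_{2\rho}(y)$ for the second, we get for $\rho\le t$
\[
m(\rho)\le C\min\{\epsilon_0\rho^{-2},\nu^2\},\qquad\text{where }\nu=\frac{\Mx f(y)}{\zeta(y)}+b(y).
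\]
The integral of this minimum over $(0,\infty)$ is $2\sqrt{\epsilon_0}\,\nu$. The first two terms in \eqref{potential} are at most $C\sqrt{\epsilon_0}/t$. Multiplying \eqref{potential} by $\zeta(y)$, we obtain
\[
f\le C_0\sqrt{\epsilon_0}\,\big(\Mx f+r^{-1}+b\big)\quad\text{a.e.\ on }M,
\]
with $C_0$ independent of $\epsilon_0$. Outside $B_r(x)$ this is trivial.

Choose $\epsilon_0$ so that $C_0\sqrt{\epsilon_0}\le1$ and $T=C_0\sqrt{\epsilon_0}\,\Mx$ has norm at most $1/2$ on $L^2$, $L^4$ and $L^\infty$. Iterating the inequality $f\le Tf+r^{-1}+b$ gives
\[
f\le T^nf+2r^{-1}+\sum_{i\ge0}T^ib .
\]
The first term tends to $0$ in $L^2$ as $n\to\infty$, and the sum has $L^4$ norm at most $2\|b\|_{L^4}$. Since $|a|\le2f$ on $B_{r/2}(x)$, we may take $g=2\sum_{i\ge0}T^ib$.
\end{proof}

\section{Compactness and local singular structure}\label{secbranch}

This section shows that, where $\phi$ is small, a point of concentration of $\theta$ is already one at the previous scale, and it has no neighbours at intermediate distance.

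\begin{theorem}\label{branch}
For each $\epsilon\in(0,1)$ there are $K\ge1$ and $\delta\in(0,r_M)$, depending only on $M$ and $\epsilon$, with the following property. If $r\le\delta^2$, $\phi(x,r/\delta)\le\delta^2$ and $\theta(x,r)\ge\epsilon$, then
\begin{enumerate}
\item $\theta(x,2r)\ge\epsilon$;
\item $\theta(y,r)<\epsilon$ whenever $Kr\le\dist(x,y)\le2Kr$.
\end{enumerate}
\end{theorem}

We first identify the possible blow-up limits.

\begin{lemma}\label{liouville}
Let $u:\R^4\to\Sp$ be a nonconstant minimizing map with $\sup_R\Theta_u(0,R)<\infty$. Then $u(z)=Q(z-z_0)/|z-z_0|$ for some $Q\in O(4)$ and $z_0\in\R^4$.
\end{lemma}

\begin{proof}
Fix $z_0$. By (H1) and (H2), the maps $u(z_0+\rho\,\cdot)$ subconverge to homogeneous minimizing maps as $\rho\to0$ and as $\rho\to\infty$. The map $Qz/|z|$ has energy density $3|z|^{-2}$, so its energy on $B_1$ is $3\pi^2$. By Theorem \ref{cone}, each of the limits $\Theta_u(z_0,0+)$ and $\Theta_u(z_0,\infty)$ is therefore $0$ or $3\pi^2$. As $u$ is nonconstant, the second is $3\pi^2$.

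By (H2), along a sequence $\rho\to\infty$ the rescaled maps converge uniformly on the unit sphere to an orthogonal map, which has degree $\pm1$. So $u$ is not smooth on all of $\R^4$. Choose $z_0$ to be a singular point. Then $\Theta_u(z_0,0+)=3\pi^2$ as well, so $u$ is homogeneous about $z_0$ by (H1), and Theorem \ref{cone} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{branch}]
For the maps of Lemma \ref{liouville} we have $\Theta_u(y,\rho)=h(|y-z_0|/\rho)$, where
\[
h(t)=\tfrac{3\pi^2}{2}(2-t^2)\quad(t\le1),\qquad h(t)=\tfrac{3\pi^2}{2}\,t^{-2}\quad(t\ge1).
\]
Indeed, $h$ is a multiple of the Newtonian potential of the unit ball of $\R^4$. It is strictly decreasing. Define $L>1$ by $h(L)=\epsilon$, and put $K=3L$.

Suppose that the theorem fails for a sequence $\delta_j\to0$, with minimizing connection forms $a_j$, points $x_j$ and radii $r_j$. Take radial representations $(u_j,\alpha_j)$ on $B_{r_j/\delta_j}(x_j)$, pass to normal coordinates, and dilate by $1/r_j$. The domains become the balls $B_{1/\delta_j}\subset\R^4$, and the metrics converge locally uniformly to the Euclidean one. By \eqref{rep},
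\[
\int|\alpha_j|^2\le C\delta_j^{-2}\delta_j^4\to0 .
\]
By \eqref{caccineq} with $c=0$, we have $\limsup_j\int_{B_R}|du_j|^2\le CR^2$ for every $R$. Along a subsequence, $u_j\to u$ weakly in $W^{1,2}_{\rm loc}$ and strongly in $L^2_{\rm loc}$, and $|du_j|^2dz$ converges to a Radon measure $\mu\ge|du|^2dz$.

We claim that $u$ is minimizing and that the convergence is strong. Let $\mu(\partial B_R)=0$, which excludes only countably many $R$. Let $v\in W^{1,2}_{\rm loc}(\R^4,\Sp)$ equal $u$ outside $B_R$. For $t>0$, take a cutoff $\eta$ supported in $B_{R+t}$ and equal to $1$ on $B_R$. Apply Lemma \ref{proj} to $w_j=\eta v+(1-\eta)u_j$ with $V=B_{R+t}\setminus B_R$. On $V$ we have
\[
|dw_j|\le|du|+|du_j|+|d\eta|\,|u-u_j| .
\]
Using $\tilde w_j$ in \eqref{almost} with $U=B_{R+t}$ and letting $j\to\infty$, we get
\[
\lim_j\int_{B_R}|du_j|^2=\mu(B_R)\le\int_{B_R}|dv|^2+C\mu(\overline V).
\]
The last term tends to $0$ with $t$. The choice $v=u$ now gives strong convergence, and general $v$ shows that $u$ is minimizing.

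By \eqref{rep}, the rescaled densities $|a_j|^2$ converge to $|du|^2$ in $L^1_{\rm loc}$. In particular $\Theta_u(0,1)\ge\epsilon$. So Lemma \ref{liouville} applies, and $|z_0|\le L$. Therefore
\[
\theta(x_j,2r_j)\to h(|z_0|/2)\ge h(L/2)>\epsilon,
\]
and (1) holds for large $j$. Thus (2) must fail, at points $y_j$. After rescaling, these subconverge to a point $y$ with $|y|\ge3L$. But then
\[
\theta(y_j,r_j)\to h(|y-z_0|)\le h(2L)<\epsilon,
\]
a contradiction.
\end{proof}

\section{Counting the concentration points}\label{seccount}

From now on let $\epsilon=\epsilon_0/5$, and let $K$ and $\delta$ be given by Theorem \ref{branch}. All three depend only on $M$. For $k\ge0$ put $r_k=2^{-k}\delta^2$, $R_k=r_k/\delta$ and
\[
S_k=\{x:\theta(x,r_k)\ge\epsilon\},\qquad E_k=\{x:\phi(x,R_k)>\delta^2\}.
\]
Call a set \emph{$k$-separated} if its points are at mutual distance at least $Kr_k$. The balls of radius $R_k$ centred on such a set overlap at most $C$ times.

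\begin{theorem}\label{count}
Every $k$-separated subset of $S_k$ has at most $C(1+\Lambda^2)$ points.
\end{theorem}

The next lemma bounds the exceptional points of all scales at once.

\begin{lemma}\label{few}
If $Y_k\subset E_k$ is $k$-separated for each $k$, then $\sum_k\#Y_k\le C\Lambda^2$.
\end{lemma}

\begin{proof}
For $\lambda>0$, the set where $F\le\lambda R_k^{-2}$ contributes at most $C\lambda^p$ to $\phi(x,R_k)^p$. Fix $\lambda$ so that this is at most $\delta^{2p}/2$. Then for $x\in E_k$,
\[
\tfrac12\delta^{2p}\le(R_k^{-2})^{2-p}\int_{B_{R_k}(x)\cap\{F>\lambda R_k^{-2}\}}F^p .
\]
Sum over $x\in Y_k$, using the bounded overlap, and then over $k$. Since $p<2$, summing a geometric series gives
\[
\sum_k\#Y_k\le C\int_MF^p\sum_{k:\ R_k^{-2}<F/\lambda}(R_k^{-2})^{2-p}\le C\int_MF^pF^{2-p}\le C\Lambda^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $X_k\subset S_k$ be $k$-separated. For $j=k,k-1,\dots,1$ put
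\[
Y_j=X_j\cap E_j,\qquad X_{j-1}=X_j\setminus E_j .
\]
Suppose that $X_j$ is a $j$-separated subset of $S_j$. Theorem \ref{branch} applies with $r=r_j$ at every point of $X_{j-1}$. Part (1) gives $X_{j-1}\subset S_{j-1}$. Part (2) shows that distinct points of $X_{j-1}$ are more than $2Kr_j=Kr_{j-1}$ apart. So, by induction, each $X_j$ is a $j$-separated subset of $S_j$. In particular $\#X_0\le C$, and Lemma \ref{few} gives
\[
\#X_k=\#X_0+\sum_{j=1}^k\#Y_j\le C+C\Lambda^2.\qedhere
\]
\end{proof}

\section{The global estimates}

\begin{proof}[Proof of Theorem \ref{main}]
The form $a=\sigma^*A$ is weakly Coulomb by \eqref{system}. Let $\kappa>0$ be a small constant depending only on $M$, and put
\[
Z_k=\Big\{x:\int_{B_{R_k}(x)}F^2>\kappa\Big\}.
\]
By H\"older's inequality we may take $\kappa$ so small that $\phi(y,\rho)\le\min\{\delta^2,\epsilon\}$ whenever $y\notin Z_k$ and $\rho\le R_k$. We shall decrease $\kappa$ once more below.

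Let $N_k$ be the $r_k$-neighbourhood of $S_k\cup Z_k$. By bounded overlap, a $k$-separated subset of $Z_k$ has at most $C\Lambda^2/\kappa$ points. Take maximal $k$-separated subsets of $S_k$ and of $Z_k$. By Theorem \ref{count}, $N_k$ is then covered by $C(1+\Lambda^2/\kappa)$ balls of radius $(K+1)r_k$. Hence
\begin{equation}\label{volume}
\vol N_k\le C(1+\Lambda^2/\kappa)\,r_k^4 .
\end{equation}

Let $y\notin S_k\cup Z_k$. Then $y\notin E_j$ for all $j\ge k$. By Theorem \ref{branch}(1) and induction, $y\notin S_j$ for all $j\ge k$. It follows that $\theta(y,\rho)+\phi(y,\rho)\le4\epsilon+\epsilon=\epsilon_0$ for all $\rho\le r_k$. So Theorem \ref{reg} applies on $B_{r_k}(x)$ for every $x\notin N_k$, and gives
\begin{equation}\label{good}
|a|\le4r_k^{-1}+g_x\ \text{ a.e.\ on }B_{r_k/2}(x),\qquad\int_Mg_x^4\le C_1\int_{B_{r_k}(x)}F^2\le C_1\kappa .
\end{equation}

\emph{The $\mathcal L^{4,\infty}$ estimate.} For $c\le1/4$ and $x\notin N_k$, \eqref{good} yields
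\[
\int_{B_{2cr_k}(x)}|a|^4\le C(c^4+\kappa),
\]
with $C$ independent of $c$ and $\kappa$. Fix $c$ and $\kappa$ so that the right side is at most $1$. (Any other positive threshold could be met too, so the normalization of the norm on $\mathfrak{su}(2)$ does not matter.) Then $s_a\ge cr_k$ outside $N_k$. By \eqref{volume},
\[
\vol\{s_a<r\}\le C(1+\Lambda^2)\,r^4
\]
for $r=cr_k$, and hence for all $r\le cr_0$. For larger $r$ this holds because $\vol M<\infty$. This is the required estimate.

\emph{The singular points.} The set $\{s_a=0\}$ lies in every $N_k$. It is thus covered by $C(1+\Lambda^2)$ balls of arbitrarily small radius, so it has at most that many points. Near every other point, $a$ is in $L^4$.

\emph{The $L^{4,\infty}$ estimate.} Cover $M\setminus N_k$ by balls $B_{r_k/2}(x_i)$ whose centres lie outside $N_k$ and are at least $r_k/2$ apart. The doubled balls have bounded overlap. By \eqref{volume}, \eqref{good} and Chebyshev's inequality,
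\[
\vol\{|a|>5/r_k\}\le\vol N_k+r_k^4\sum_i\int_Mg_{x_i}^4\le C(1+\Lambda^2)\,r_k^4 .
\]
As before, this gives $\|a\|^4_{L^{4,\infty}(M)}\le C(1+\Lambda^2)$.
\end{proof}

\section*{Appendix}

We prove Theorem \ref{cone}, using the test fields of X.~Li \cite[Section 2]{L26}. By Schoen and Uhlenbeck \cite{SU84}, a minimizing map $\R^4\to\Sp$ has only isolated singularities. A homogeneous one therefore equals $\omega(z/|z|)$ for a smooth map $\omega:\Sp\to\Sp$ with $\Delta\omega+|d\omega|^2\omega=0$. Below, integrals are averages over $\Sp$.

Let $X:\Sp\to\R^4$ be smooth and orthogonal to $\omega$. The second variation of the energy in the directions $\psi(|z|)X(z/|z|)$, $\psi\in C_c^\infty(0,\infty)$, is nonnegative. Since the sharp Hardy constant of $\R^4$ is $1$, this gives
\[
I(X):=\int\big(|dX|^2-|d\omega|^2|X|^2\big)\ge-\int|X|^2 .
\]
Let $m=\int\omega$, let $e_1,\dots,e_4$ be the standard basis, and put
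\[
V_j=e_j-\omega_j\omega,\qquad W_j=\langle m,\omega\rangle e_j-\omega_jm .
\]
Both fields are orthogonal to $\omega$. As $W_j$ is linear in $\omega$, it solves $\Delta W_j+|d\omega|^2W_j=0$, so $I(V_j-W_j)=I(V_j)$. Direct computation gives
\begin{gather*}
\sum_j|V_j|^2=3,\qquad\sum_j|dV_j|^2=2|d\omega|^2,\qquad\sum_j\langle V_j,W_j\rangle=3\langle m,\omega\rangle,\\
\sum_j|W_j|^2=|m|^2+2\langle m,\omega\rangle^2\le3|m|^2 .
\end{gather*}
Consequently
\[
\int|d\omega|^2=-\sum_jI(V_j-W_j)\le\sum_j\int|V_j-W_j|^2\le3(1-|m|^2)=3\int|\omega-m|^2 .
\]
The first nonzero eigenvalue of $\Sp$ is $3$, and its eigenfunctions are linear. Hence $\omega(z)=m+Qz$ for some matrix $Q$, which is nonzero because $\omega$ is nonconstant. From $|\omega(\pm z)|=1$ we get $\langle m,Qz\rangle=0$ and $|Qz|^2=1-|m|^2$ for all unit vectors $z$. Thus $Q$ is invertible, $m=0$, and $Q\in O(4)$. \qed

\begin{thebibliography}{HKL88}

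\bibitem[AL88]{AL88} F.~J. Almgren and E.~H. Lieb, \emph{Singularities of energy minimizing maps from the ball to the sphere: examples, counterexamples, and bounds}, Ann. of Math. \textbf{128} (1988), 483--530.

\bibitem[CN13]{CN13} J.~Cheeger and A.~Naber, \emph{Quantitative stratification and the regularity of harmonic maps and minimal currents}, Comm. Pure Appl. Math. \textbf{66} (2013), 965--990.

\bibitem[C77]{C77} M.~Cwikel, \emph{Weak type estimates for singular values and the number of bound states of Schr\"odinger operators}, Ann. of Math. \textbf{106} (1977), 93--100.

\bibitem[HKL88]{HKL88} R.~Hardt, D.~Kinderlehrer and F.-H. Lin, \emph{Stable defects of minimizers of constrained variational principles}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{5} (1988), 297--322.

\bibitem[HL87]{HL87} R.~Hardt and F.-H. Lin, \emph{Mappings minimizing the $L^p$ norm of the gradient}, Comm. Pure Appl. Math. \textbf{40} (1987), 555--588.

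\bibitem[H72]{H72} L.~I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem[L26]{L26} X.~Li, \emph{Optimal regularity of stable harmonic maps to spheres}, arXiv:2608.20272.

\bibitem[LW06]{LW06} F.-H. Lin and C.-Y. Wang, \emph{Stable stationary harmonic maps to spheres}, Acta Math. Sin. (Engl. Ser.) \textbf{22} (2006), 319--330.

\bibitem[MR03]{MR03} Y.~Meyer and T.~Rivi\`ere, \emph{A partial regularity result for a class of stationary Yang--Mills fields in high dimension}, Rev. Mat. Iberoamericana \textbf{19} (2003), 195--219.

\bibitem[N06]{N06} T.~Nakajima, \emph{Singular points of harmonic maps from $4$-dimensional domains into $3$-spheres}, Duke Math. J. \textbf{132} (2006), 531--543.

\bibitem[PR14]{PR14} M.~Petrache and T.~Rivi\`ere, \emph{Global gauges and global extensions in optimal spaces}, Anal. PDE \textbf{7} (2014), 1851--1899.

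\bibitem[SU82]{SU82} R.~Schoen and K.~Uhlenbeck, \emph{A regularity theory for harmonic maps}, J. Differential Geom. \textbf{17} (1982), 307--335.

\bibitem[SU84]{SU84} R.~Schoen and K.~Uhlenbeck, \emph{Regularity of minimizing harmonic maps into the sphere}, Invent. Math. \textbf{78} (1984), 89--100.

\bibitem[S96]{S96} L.~Simon, \emph{Theorems on regularity and singularity of energy minimizing maps}, Birkh\"auser, Basel, 1996.

\bibitem[TT04]{TT04} T.~Tao and G.~Tian, \emph{A singularity removal theorem for Yang--Mills fields in higher dimensions}, J. Amer. Math. Soc. \textbf{17} (2004), 557--593.

\bibitem[U82]{U82} K.~Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. \textbf{83} (1982), 31--42.

\bibitem[W18]{W18} Y.~Wang, \emph{Sharp estimate of global Coulomb gauge}, arXiv:1808.01685.

\end{thebibliography}

\end{document}
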